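# A short proof of rate-unbiasedness for Gaussian processes under smoothness misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian process model that is smoother than the data understates its prediction error. Karvonen and Bachoc proved that, for Sobolev kernels and quasi-uniform designs, estimating the scale by maximum likelihood or cross-validation restores the correct order of magnitude. Their proof relies on sampling inequalities and on the escape theorem for kernel interpolation. We give a short self-contained proof that needs neither. Up to constants, every Sobolev covariance is a mixture over length scales of one compactly supported covariance, and below the spacing of the design the components of this mixture are uncorrelated at the observation locations. The argument also covers the supremum norm and gives the almost sure version that Karvonen and Bachoc left open.

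**MSC:** Primary 60G15; secondary 62G20, 46E22, 46E35.
**Keywords:** Gaussian processes, Sobolev kernels, scale estimation, misspecification.

## 1. Introduction

Gaussian process regression returns a prediction together with an assessment of its error. Both are computed from a covariance kernel whose smoothness is seldom known. If the model has smoothness $\nu$ and the data have smoothness $\nu_0<\nu$, the mean-square error presumed by the model, $\mathrm{MSE}_n$, decays faster than the true one, $\mathrm{MSE}_n^*$. Karvonen and Bachoc [5, Thm. 3.3] showed that an estimated scale $\hat\sigma_n^2$ compensates for this. For Sobolev kernels with $\nu\ge\nu_0$, quasi-uniform locations in a bounded open convex set $D\subset\mathbb R^d$, and $p\in(0,\infty)$,
$$
c_1\le\frac{\mathbb E\big[\|\hat\sigma_n^2\,\mathrm{MSE}_n\|_{L^p(D)}\big]}{\|\mathrm{MSE}_n^*\|_{L^p(D)}}\le c_2\qquad\text{for all } n, \tag{1.1}
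$$
with constants $c_1,c_2>0$. They call this property *rate-unbiasedness*.

The difficult part of their proof is an error bound for the interpolation of functions rougher than the kernel [5, Thm. 6.2]. It is imported from the fractional-order sampling inequalities of Arcangéli et al. [1] and the escape theorem of Narcowich, Ward and Wendland [7], which is proved by band-limited interpolation. They combine it with bump function lower bounds, a count of the locations in a ball, and a separate expansion of each estimator.

This article proves (1.1), under the same assumptions, from Plancherel's theorem, Taylor's formula and linear algebra. We express the variance of a linear combination of observations as an integral over scales $t$, in which each observation is replaced by a bump of width $t$. When $t$ is below the spacing of the design, the bumps are orthonormal. This observation replaces both the escape theorem and the lower bound constructions. One matrix computation then handles both estimators. It bounds all the relevant eigenvalues, so an almost sure version of (1.1) follows as well. That version is posed as a problem in [5]. For maximum likelihood and Whittle–Matérn processes on closed manifolds, almost sure rates were obtained in [6].

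Several ingredients have precedents. Lemma 5.1 is a simple case of the description of Sobolev norms by local means [10], and is in the spirit of finite range decompositions of Gaussian fields [2, 4]. Lemma 5.2(a) is a classical eigenvalue bound [9]. The case $b=0$ of Lemma 5.2(b) is due to Wenzel and Iske [13], who derive it from an Ingham inequality and a localisation lemma in [7]. Lemma 5.3 is the usual polynomial reproduction argument [3, 12, 14]. Sharp rates for the true error of oversmoothed stationary models were found by Tuo and Wang [11], and the diagonalisation of the estimators appears in [5]. Our contribution is the proof of Lemma 5.2, which admits an arbitrary prediction point, and the short route from there to (1.1). None of these earlier results is assumed below.

### 1.1. Notation and conventions

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on the domain, the kernels, $p$ and the quasi-uniformity constant, and on nothing else. For symmetric matrices, $\mathsf A\lesssim\mathsf B$ means that $C\mathsf B-\mathsf A$ is positive-semidefinite. The Euclidean norm is $|\cdot|$, and points are *$r$-separated* if their pairwise distances are at least $r$. Kernels are strictly positive-definite. For a kernel $R$ and a finite signed sum of point masses $m=\sum_i a_i\delta_{z_i}$, put
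$$
R[m]=\sum_{i,j}a_ia_jR(z_i,z_j),\qquad \hat m(\omega)=\sum_i a_ie^{-\mathrm i\omega\cdot z_i}.
$$
Thus $R[m]$ is the variance of $\sum_i a_iX(z_i)$ when $X$ has covariance $R$.

## 2. Setting and preliminaries

We use the setting of [5], which this section recalls.

### 2.1. Gaussian process modelling

A centred Gaussian process $X_0$ on $D$ with covariance $K_0$ is observed without noise at distinct points $x_1,\dots,x_n$. The data $\mathsf y_n=(y_1,\dots,y_n)$ have covariance matrix $\mathsf K_{0,n}=(K_0(x_i,x_j))_{i,j}$. The model uses a kernel $K$, with matrix $\mathsf K_n$ and vector $\mathsf k_n(x)=(K(x,x_i))_i$, and predicts $X_0(x)$ by $\mu_n(x)=\mathsf k_n(x)^\top\mathsf K_n^{-1}\mathsf y_n$. Let
$$
e_{n,x}=\delta_x-\sum_{i=1}^n\big(\mathsf K_n^{-1}\mathsf k_n(x)\big)_i\,\delta_{x_i}.
$$
The *presumed* and *true* mean-square errors are
$$
\mathrm{MSE}_n(x)=K[e_{n,x}],\qquad \mathrm{MSE}_n^*(x)=\mathbb E[(X_0(x)-\mu_n(x))^2]=K_0[e_{n,x}].
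$$
The conditional variance of the model given its values on a finite set $Y$ is
$$
V_Y(x)=\min\{K[\delta_x-m]: m\text{ is supported on }Y\}.
$$
In particular, $\mathrm{MSE}_n=V_{\{x_1,\dots,x_n\}}$.

### 2.2. Scale parameter estimation

Replacing $K$ by $\sigma^2K$ leaves $\mu_n$ unchanged and turns the presumed error into $\mathrm{MSE}_n(x\mid\sigma)=\sigma^2\,\mathrm{MSE}_n(x)$. The maximum likelihood and leave-one-out cross-validation estimators of $\sigma^2$ are
$$
\hat\sigma^2_{\mathsf{ML},n}=\frac1n\mathsf y_n^\top\mathsf K_n^{-1}\mathsf y_n,\qquad
\hat\sigma^2_{\mathsf{CV},n}=\frac1n\sum_{k=1}^n\frac{(y_k-\mu_{n\setminus k}(x_k))^2}{V_{n\setminus k}(x_k)},
$$
where $n\setminus k$ indicates that $x_k$ is omitted. Let $\mathsf D_n$ be the diagonal part of $\mathsf K_n^{-1}$. Block inversion gives the standard identities [8, Sec. 5.4.2]
$$
V_{n\setminus k}(x_k)=(\mathsf D_n^{-1})_{kk},\qquad y_k-\mu_{n\setminus k}(x_k)=(\mathsf D_n^{-1}\mathsf K_n^{-1}\mathsf y_n)_k. \tag{2.1}
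$$
Both estimators therefore have the form
$$
\hat\sigma_n^2=\frac1n\mathsf y_n^\top\mathsf A_n\mathsf y_n,\qquad\text{with}\quad \mathsf A_n=\mathsf K_n^{-1}\quad\text{or}\quad\mathsf A_n=\mathsf K_n^{-1}\mathsf D_n^{-1}\mathsf K_n^{-1}. \tag{2.2}
$$

### 2.3. Sobolev spaces and kernels

For $\alpha>d/2$, the space $H^\alpha(\mathbb R^d)$ has squared norm $\int|\hat f(\omega)|^2(1+|\omega|^2)^\alpha\,d\omega$. The space $H^\alpha(D)$ consists of the restrictions to $D$, normed by the smallest norm of an extension.

**Definition 2.1.** A kernel $R$ on $D$ belongs to $\mathrm{Sob}(s)$, where $s>0$, if its reproducing kernel Hilbert space $H(R)$ equals $H^{s+d/2}(D)$ with an equivalent norm.

The Matérn kernel of smoothness $s$ is an example. Stationarity is not required.

## 3. Asymptotic analysis

The *fill-distance* of a finite set $Y\subset D$ is $\sup_{x\in D}\min_{y\in Y}|x-y|$. Let $h_n$ be the fill-distance of $\{x_1,\dots,x_n\}$ and let $q_n=\frac12\min_{i<j\le n}|x_i-x_j|$. The sequence $(x_i)$ is *quasi-uniform* if $h_n\asymp q_n$ for $n\ge2$.

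For the rest of the article we assume the following:

- $D\subset\mathbb R^d$ is non-empty, bounded, open and convex;
- $K\in\mathrm{Sob}(\nu)$ and $K_0\in\mathrm{Sob}(\nu_0)$ with $\nu\ge\nu_0>0$;
- $(x_i)_{i=1}^\infty\subset D$ is quasi-uniform;
- $\hat\sigma_n^2$ is either of the estimators in (2.2).

The next three results contain Theorems 2.1, 3.2 and 3.3 of [5], respectively. The first two are proved in Section 5.3.

**Theorem 3.1.** *For every $p\in(0,\infty]$,*
$$
\|\mathrm{MSE}_n\|_{L^p(D)}\asymp n^{-2\nu/d}\qquad\text{and}\qquad\|\mathrm{MSE}_n^*\|_{L^p(D)}\asymp n^{-2\nu_0/d}.
$$

**Theorem 3.2.** *We have $\mathbb E[\hat\sigma_n^2]\asymp n^{2(\nu-\nu_0)/d}$. Moreover, $\hat\sigma_n^2/\mathbb E[\hat\sigma_n^2]\to1$ almost surely, and hence in probability.*

**Theorem 3.3 (Rate-unbiasedness).** *For every $p\in(0,\infty]$,*
$$
\mathbb E\big[\|\mathrm{MSE}_n(\cdot\mid\hat\sigma_n)\|_{L^p(D)}\big]=\mathbb E[\hat\sigma_n^2]\,\|\mathrm{MSE}_n\|_{L^p(D)}\asymp\|\mathrm{MSE}_n^*\|_{L^p(D)}.
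$$
*Almost surely, the same comparison holds without the expectations, with deterministic constants, for all sufficiently large $n$.*

*Proof.* The function $\mathrm{MSE}_n$ is deterministic, which gives the equality. Both comparisons follow by multiplying the rates in Theorems 3.1 and 3.2. ∎

## 4. Conclusion

Rate-unbiasedness under oversmoothing rests on two facts about a design with spacing $r$. Separation makes the scales below $r$ behave like white noise at the observation locations. Coverage makes the scales above $r$ predictable by local polynomials. The proofs do not use that the designs are nested, so they also apply to quasi-uniform sequences of point sets. They do use $\nu\ge\nu_0$, and we make no claim about undersmoothing.

## 5. Proofs

### 5.1. Decomposition into scales

Fix a smooth radial function $\phi\ge0$, supported in $\{|u|\le1/2\}$, with $\|\phi\|_{L^2}=1$. Put $\phi_t(u)=t^{-d/2}\phi(u/t)$. For $m=\sum_ia_i\delta_{z_i}$ define
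$$
F_m(t)=\Big\|\sum_ia_i\,\phi_t(\cdot-z_i)\Big\|_{L^2(\mathbb R^d)}.
$$

**Lemma 5.1.** *If $R\in\mathrm{Sob}(s)$, then uniformly over finitely supported $m$ on $D$,*
$$
R[m]\asymp\int_{\mathbb R^d}\frac{|\hat m(\omega)|^2}{(1+|\omega|^2)^{s+d/2}}\,d\omega\asymp\int_0^1t^{2s-1}F_m(t)^2\,dt. \tag{5.1}
$$

*Proof.* By the reproducing property, $R[m]$ is the supremum of $(\int f\,dm)^2$ over the unit ball of $H(R)$. By Definition 2.1, this is comparable to the supremum over the unit ball of $H^{s+d/2}(\mathbb R^d)$. Fourier inversion and the Cauchy–Schwarz inequality identify the latter as a constant multiple of the first integral.

By Plancherel's theorem, the second integral is a constant multiple of $\int|\hat m|^2w\,d\omega$, where
$$
w(\omega)=\int_0^1t^{2s+d-1}|\hat\phi(t\omega)|^2\,dt .
$$
This function is continuous, and it is positive because $\hat\phi(0)>0$. Since $\hat\phi$ is radial, for any unit vector $v$ we have
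$$
|\omega|^{2s+d}w(\omega)=\int_0^{|\omega|}u^{2s+d-1}|\hat\phi(uv)|^2\,du .
$$
The right side has a finite positive limit as $|\omega|\to\infty$, since $\hat\phi$ decays rapidly. Hence $w(\omega)\asymp(1+|\omega|^2)^{-s-d/2}$. ∎

Taking $m=\delta_x$ and $m=\delta_x-\delta_y$ in (5.1) shows that $K$ and $K_0$ are bounded and continuous. In particular, the mean-square errors are measurable.

### 5.2. Bounds on mean-square errors

**Lemma 5.2.** *Let $r\in(0,1]$, let $z_1,\dots,z_N\in D$ be $r$-separated, and let $m=\sum_ia_i\delta_{z_i}$ with $a\in\mathbb R^N$.*

*(a) We have $K[m]\gtrsim r^{2\nu}|a|^2$ and $K_0[m]\gtrsim r^{2\nu_0}|a|^2$.*

*(b) If $e=m+b\,\delta_x$ for any $x\in D$ and $b\in\mathbb R$, then*
$$
K_0[e]\lesssim r^{-2(\nu-\nu_0)}K[e]+r^{2\nu_0}b^2 .
$$

*Proof.* For $t\le r$ the functions $\phi_t(\cdot-z_i)$ are orthonormal, so $F_m(t)=|a|$. Restricting the last integral in (5.1) to $(0,r)$ gives (a).

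By the triangle inequality, $F_e(t)$ differs from $|a|$ by at most $|b|$ when $t\le r$. Hence
$$
F_e(t)^2\le2F_e(u)^2+8b^2\qquad\text{for all } t,u\in(0,r].
$$
Multiply by $t^{2\nu_0-1}u^{2\nu-1}$, integrate over $(0,r)^2$ and divide by $r^{2\nu}$ to get
$$
\int_0^rt^{2\nu_0-1}F_e(t)^2\,dt\lesssim r^{-2(\nu-\nu_0)}\int_0^ru^{2\nu-1}F_e(u)^2\,du+r^{2\nu_0}b^2 .
$$
On the remaining interval $(r,1)$ we have $t^{2\nu_0-1}\le r^{-2(\nu-\nu_0)}t^{2\nu-1}$. Adding the two ranges and applying (5.1) gives (b). ∎

**Lemma 5.3.** *If a finite set $Y\subset D$ has fill-distance at most $h$, then $V_Y(x)\lesssim h^{2\nu}$ for all $x\in D$.*

*Proof.* Fix an integer $M>\nu$ and let $\Pi$ be the space of polynomials of degree less than $M$. As $D$ is open, it contains points $z_1,\dots,z_J$, with $J=\dim\Pi$, at which interpolation from $\Pi$ is uniquely solvable. By continuity of the Vandermonde matrix, there is $\varepsilon>0$ such that the same holds for any points $w_j$ with $|w_j-z_j|\le\varepsilon$, with Lagrange polynomials $L_j$ bounded on $D$ uniformly in the $w_j$. If $h>\varepsilon$, then $V_Y(x)\le K(x,x)\lesssim h^{2\nu}$. So assume $h\le\varepsilon$.

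The contraction $T(z)=x+(h/\varepsilon)(z-x)$ maps $D$ into itself by convexity. Choose $v_j\in Y$ within distance $h$ of $T(z_j)$. Then $w_j=T^{-1}(v_j)$ is within distance $\varepsilon$ of $z_j$. With the Lagrange polynomials of these $w_j$, put
$$
e=\delta_x-\sum_jL_j(x)\,\delta_{v_j}.
$$
This measure has bounded total variation and is supported within distance $Ch$ of $x$. It annihilates $\Pi$, because $T(x)=x$ and $P\circ T\in\Pi$ for every $P\in\Pi$. Taylor expansion of $z\mapsto e^{-\mathrm i\omega\cdot z}$ about $x$ therefore gives $|\hat e(\omega)|\lesssim\min\{1,h|\omega|\}^M$. By (5.1),
$$
V_Y(x)\le K[e]\lesssim\int_{\mathbb R^d}\frac{\min\{1,h|\omega|\}^{2M}}{|\omega|^{2\nu+d}}\,d\omega=Ch^{2\nu},
$$
where the integral is finite because $0<\nu<M$. ∎

### 5.3. Proofs for Section 3

The open balls of radius $q_n$ about $x_1,\dots,x_n$ are disjoint and lie in a fixed bounded set, while the closed balls of radius $h_n$ cover $D$. Comparing volumes gives $q_n\lesssim n^{-1/d}\lesssim h_n$, so all three are comparable by quasi-uniformity. Put $r=cn^{-1/d}$, with $c\in(0,1]$ fixed so small that, for every $n$,

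- the points $x_1,\dots,x_n$ are $r$-separated, and
- $n$ balls of radius $r$ have total volume at most $\frac12\operatorname{vol}(D)$.

Then $h_n\lesssim r$. Write $\rho=r^{-2(\nu-\nu_0)}$, so that $\rho\asymp n^{2(\nu-\nu_0)/d}$.

*Proof of Theorem 3.1.* For every $x\in D$, Lemma 5.3 and Lemma 5.2(b) with $e=e_{n,x}$ give
$$
\mathrm{MSE}_n(x)\lesssim r^{2\nu},\qquad \mathrm{MSE}_n^*(x)\lesssim\rho\,\mathrm{MSE}_n(x)+r^{2\nu_0}\lesssim r^{2\nu_0}.
$$
For $x$ in a set of volume at least $\frac12\operatorname{vol}(D)$, the points $x,x_1,\dots,x_n$ are $r$-separated. Since $\delta_x$ has coefficient one in $e_{n,x}$, Lemma 5.2(a) gives $\mathrm{MSE}_n(x)\gtrsim r^{2\nu}$ and $\mathrm{MSE}^*_n(x)\gtrsim r^{2\nu_0}$ on this set. The claim follows for every $p\in(0,\infty]$. ∎

*Proof of Theorem 3.2.* Lemma 5.2, with $b=0$, says that
$$
r^{2\nu}\mathsf I\lesssim\mathsf K_n\qquad\text{and}\qquad r^{2\nu_0}\mathsf I\lesssim\mathsf K_{0,n}\lesssim\rho\,\mathsf K_n. \tag{5.2}
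$$
For $n\ge2$, the closed balls of radius $h_n$ about the $x_i$ cover the connected set $D$, so each meets another. Deleting one point thus leaves a fill-distance of at most $3h_n$. By (2.1) and Lemma 5.3,
$$
\mathsf D_n^{-1}\lesssim r^{2\nu}\mathsf I, \tag{5.3}
$$
and this is trivial for $n=1$.

Let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of $\mathsf K_{0,n}^{1/2}\mathsf A_n\mathsf K_{0,n}^{1/2}$. By (2.2), $\hat\sigma_n^2$ is distributed as $n^{-1}\sum_i\lambda_i\xi_i^2$ with independent standard normal $\xi_i$.

*Upper bound.* By (5.2) and (5.3), $\mathsf D_n^{-1}\lesssim\mathsf K_n$. For both estimators, therefore,
$$
\mathsf A_n\lesssim\mathsf K_n^{-1}\lesssim\rho\,\mathsf K_{0,n}^{-1},\qquad\text{so that}\qquad\max_i\lambda_i\lesssim\rho .
$$

*Lower bound.* For both estimators, $(\mathsf A_n)_{kk}\ge(\mathsf D_n)_{kk}$. For maximum likelihood this is an equality. For cross-validation, keep the term $j=k$ in $(\mathsf A_n)_{kk}=\sum_j((\mathsf K_n^{-1})_{kj})^2/(\mathsf D_n)_{jj}$. Hence, by (5.2) and (5.3),
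$$
\sum_i\lambda_i=\operatorname{tr}(\mathsf A_n\mathsf K_{0,n})\gtrsim r^{2\nu_0}\operatorname{tr}\mathsf A_n\ge r^{2\nu_0}\operatorname{tr}\mathsf D_n\gtrsim n\rho .
$$
The two bounds give $\mathbb E[\hat\sigma_n^2]=n^{-1}\sum_i\lambda_i\asymp\rho$.

*Almost sure convergence.* The variables $\xi_i^2-1$ are independent and centred, with second moment $2$ and fourth moment $60$. Therefore
$$
\mathbb E\bigg[\Big(\frac{\hat\sigma_n^2}{\mathbb E[\hat\sigma_n^2]}-1\Big)^4\bigg]\le\frac{60\,(\sum_i\lambda_i^2)^2}{(\sum_i\lambda_i)^4}\lesssim\frac{(n\rho^2)^2}{(n\rho)^4}=\frac1{n^2}.
$$
This is summable, so Markov's inequality and the Borel–Cantelli lemma complete the proof. ∎
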